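\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Db{\mathbf{D}^{\mathrm b}}
\newcommand\Dt{\widetilde{\mathbf{D}}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
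\newcommand\cW{\mathcal{W}}
\newcommand\sHom{\mathcal{H}\mathit{om}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Row{Row}
\DeclareMathOperator\Col{Col}

\title{Derived categories of flips beyond the standard case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans--Fu--Raedschelders determined the complement of the Bondal--Orlov embedding for a standard flip. We remove from their theorem the assumption that the two exceptional loci are projective bundles. For arbitrary families with Lefschetz decompositions, the categorical resolutions of the two sides share a common component, and we determine both complements. In particular their decomposition survives when the flipping locus is any Fano fibration, once the derived category of the flipped variety is replaced by a suitable categorical resolution.

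We also show that the components supported on the flipping locus exist for every negative normal bundle. Finally, we prove in all dimensions that the Bondal--Orlov functor is fully faithful for flips with one-dimensional flipped fibres, provided that the fibre product has rational singularities.
\end{abstract}

\section{Introduction}

\subsection*{Derived categories of flips}
Bondal--Orlov and Kawamata conjectured that a flip $X\dashrightarrow X'$ of smooth projective varieties induces an embedding $\Db(X')\hookrightarrow\Db(X)$ \cite{BO,Kaw02}. An inequality between the canonical divisors is not enough for this \cite{ZZ}, so the geometry of the flip has to be used.

We consider the following geometry. Let $F,Z,Z',\tilde X$ be smooth projective varieties. Let $\pi\colon Z\to F$ and $\pi'\colon Z'\to F$ be morphisms, not necessarily flat, such that $E\coloneqq Z\times_FZ'$ is smooth of the expected dimension. Suppose that $E$ is a divisor in $\tilde X$, and that
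\[
  \cO_E(-E)\cong\cO(1,1)\coloneqq p^*\cO_Z(1)\otimes p'^*\cO_{Z'}(1)
\]
for some line bundles $\cO_Z(1)$ and $\cO_{Z'}(1)$, where $p,p'$ are the projections. Let $\tau,\tau'$ be birational morphisms to normal projective varieties, which are isomorphisms away from $E$ and restrict to $p,p'$ on $E$. We call the result a \emph{conical flip diagram}:
\begin{equation}\label{eq:flip}
  \begin{tikzcd}
    Z \arrow[d, hook, "i"'] & E \arrow[l, "p"'] \arrow[r, "p'"] \arrow[d, hook, "j"] & Z' \arrow[d, hook, "i'"] \\
    X & \tilde X \arrow[l, "\tau"'] \arrow[r, "\tau'"] & X'.
  \end{tikzcd}
\end{equation}
The name refers to the singularities of $X$ and $X'$, which in the typical case are cones over the fibres of $\pi'$ and $\pi$. A \emph{standard flip} is the case where $\pi$ is a $\PP^k$-bundle and $\pi'$ a $\PP^\ell$-bundle, with their tautological line bundles. Write
\[
  \Phi_m\colon\Db(F)\to\Db(X),\qquad G\mapsto i_*(\pi^*G\otimes\cO_Z(m)).
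\]
The following is \cite[Theorem A]{BFR}, the fully faithfulness of $\tau_*\tau'^*$ being due to Bondal--Orlov \cite{BO}.

\begin{theorem}[Belmans--Fu--Raedschelders]\label{thm:BFR}
For a standard flip with $k>\ell$ the functors $\Phi_m$ and $\tau_*\tau'^*$ are fully faithful, and
\[
  \Db(X)=\langle\Phi_{\ell-k}\Db(F),\dots,\Phi_{-1}\Db(F),\tau_*\tau'^*\Db(X')\rangle.
\]
\end{theorem}

Our main result extends this to every conical flip diagram. The role of the projective bundle formula is taken by arbitrary $F$-linear Lefschetz decompositions
\begin{equation}\label{eq:lefschetz}
  \Db(Z)=\langle\cA_0,\cA_1(1),\dots,\cA_k(k)\rangle,\qquad
  \Db(Z')=\langle\cB_\ell(-\ell),\dots,\cB_1(-1),\cB_0\rangle.
\end{equation}
Thus $\cA_0\supset\cA_1\supset\cdots$ and $\cB_0\supset\cB_1\supset\cdots$ are admissible subcategories, stable under tensoring with objects pulled back from $F$. We set $\cA_n=0$ for $n>k$ and $\cB_n=0$ for $n>\ell$. The primitive components $\mathfrak a_n,\mathfrak b_n$ are defined by
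\[
  \cA_n=\langle\mathfrak a_n,\cA_{n+1}\rangle,\qquad \cB_n=\langle\cB_{n+1},\mathfrak b_n\rangle.
\]
We write $\cA\boxtimes\cB\subset\Db(E)$ for the thick subcategory generated by the objects $p^*A\otimes p'^*B$ with $A\in\cA$ and $B\in\cB$. For $\cC\subset\Db(E)$ we put
\[
  \cD(\cC)\coloneqq\{G\in\Db(\tilde X)\mid j^*G\in\cC\}.
\]
The categories to be compared are
\[
  \Dt(X)\coloneqq\cD\bigl(\Db(Z)\boxtimes\cB_0\bigr),\qquad
  \Dt(X')\coloneqq\cD\bigl(\cA_0\boxtimes\Db(Z')\bigr).
\]
They are admissible in $\Db(\tilde X)$. If $X$ has rational singularities and $\cO_{Z'}\in\cB_0$, then $\Dt(X)$ is Kuznetsov's categorical resolution of $X$ \cite{Kuz08}, and likewise for $X'$. For a standard flip they are $\Db(X)$ and $\Db(X')$.

Let $\rho$ be the right adjoint of the inclusion of $\Dt(X)$, and $\lambda$ the left adjoint of the inclusion of $\Dt(X')$. Define
\begin{align*}
  \cW&\coloneqq\cD\bigl(\langle\cA_n(n)\boxtimes\cB_n\rangle_{n\geq0}\bigr)\subset\Dt(X), &
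  \cP_{a,b}&\coloneqq\cA_{a+b+1}(a)\boxtimes\mathfrak b_b(-b-1),\\
  \cW'&\coloneqq\cD\bigl(\langle\cA_n\boxtimes\cB_n(-n)\rangle_{n\geq0}\bigr)\subset\Dt(X'), &
  \cQ_{a,b}&\coloneqq\mathfrak a_a(a)\boxtimes\cB_{a+b+1}(-b-1).
\end{align*}

\begin{alphatheorem}\label{thm:main}
Let a conical flip diagram \eqref{eq:flip} and decompositions \eqref{eq:lefschetz} be given.
\begin{enumerate}[label=(\roman*)]
  \item The functor $\rho$ restricts to an equivalence $\cW'\to\cW$, with inverse $\lambda$.
  \item The functor $\rho j_*$ is fully faithful on each $\cP_{a,b}$, the functor $\lambda j_*$ is fully faithful on each $\cQ_{a,b}$, and there are semiorthogonal decompositions
  \[
    \Dt(X)=\bigl\langle\cW,\{\rho j_*\cP_{a,b}\}_{a,b\geq0}\bigr\rangle,\qquad
    \Dt(X')=\bigl\langle\{\lambda j_*\cQ_{a,b}\}_{a,b\geq0},\cW'\bigr\rangle.
  \]
  The $\cP_{a,b}$ are ordered by increasing $a$ and then by decreasing $b$. The $\cQ_{a,b}$ are ordered by decreasing $b$ and then by increasing $a$.
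  \item If $\cA_0=\cA_\ell$, then $\cW'=\Dt(X')$. Hence $\rho$ embeds $\Dt(X')$ in $\Dt(X)$, with the complement given in (ii).
\end{enumerate}
\end{alphatheorem}

In terms of primitive components, $\mathfrak a_m\boxtimes\mathfrak b_n$ occurs $m-n$ times in the complement on $X$ if $m>n$, and $n-m$ times in the complement on $X'$ if $n>m$. A standard flip has a single nonzero product $\mathfrak a_k\boxtimes\mathfrak b_\ell\simeq\Db(F)$, and we get back Theorem~\ref{thm:BFR}. Our proof does not use that theorem.

Theorem~\ref{thm:BFR} has been extended before. Jiang allows singular ambient schemes, with exceptional loci that are still regularly immersed projective bundles \cite{Jiang}. Toda treats d-critical flips and Grassmannian flips \cite{Toda1,Toda2}. There are also decompositions for toric flips \cite{Kaw06} and for variations of GIT quotients \cite{HL,BFK}; for singular $\mathbb G_{\mathrm m}$-actions see \cite{CF,Yeung}. The case $\ell=0$ of Theorem~\ref{thm:main} is the decomposition of \cite{Kuz08}. The category $\cW$ can be seen as a global form of the windows attached to a Lefschetz decomposition in \cite{BDFIK,Rennemo}, and products of primitive components also govern the categorical joins of \cite{KP}.

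\subsection*{Flips with smooth source}
If $\pi'$ is a projective bundle then $X$ is smooth, and Theorem~\ref{thm:main} becomes a statement about $\Db(X)$ itself. Let $Z$ be a smooth proper subvariety of a smooth projective variety $X$. Let $\pi\colon Z\to F$ be a surjection onto a smooth projective variety of smaller dimension, with connected fibres. Suppose that $\cO_Z(1)$ is $\pi$-ample and that, up to a line bundle pulled back from $F$,
\begin{equation}\label{eq:index}
  \omega_X|_Z\cong\cO_Z(-d)\quad\text{with } d\geq1.
\end{equation}
For a standard flip $d=k-\ell$.

\begin{alphacorollary}\label{cor:fano}
In this situation, assume that $\mathrm N_{Z/X}\cong\cO_Z(-1)\otimes\pi^*\cV'$ with $\cV'$ of rank $\ell+1\geq2$. Assume also that the blowup $\tau$ of $Z$ fits in a diagram \eqref{eq:flip} with $Z'=\PP(\cV')$. Then $\tau_*\tau'^*\colon\Perf(X')\to\Db(X)$ is fully faithful, and
\[
  \Db(X)=\langle\Phi_{-d}\Db(F),\dots,\Phi_{-1}\Db(F),\cW\rangle,
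\]
where $\cW$ contains $\tau_*\tau'^*\Perf(X')$ and is a categorical resolution of $X'$.
\end{alphacorollary}

The resolution $\cW$ is in general smaller than Kuznetsov's, and it has to be. In Section~\ref{sec:application} we flip a cubic fourfold inside a smooth sixfold, and show that $\Dt(X')$ does not embed in $\Db(X)$.

The components $\Phi_m\Db(F)$ do not depend on the shape of the normal bundle either.

\begin{alphatheorem}\label{thm:normal}
In the situation of \eqref{eq:index}, assume only that the conormal bundle $\mathrm N_{Z/X}^\vee$ is $\pi$-ample. Then every $\Phi_m$ is fully faithful, and $\Phi_{-d}\Db(F),\dots,\Phi_{-1}\Db(F)$ is a semiorthogonal sequence of admissible subcategories.
\end{alphatheorem}

So the cohomological vanishing that is a hypothesis of the fully faithfulness criterion in \cite[\S2]{BFR} is automatic in this setting, and $\pi$ need not be smooth.

\subsection*{Flips of relative dimension one}
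The application to cubic hypersurfaces in \cite{BFR} uses standard flips with $\ell=1$. When the flipped fibres are curves, we can prove the embedding with no description of the exceptional loci at all. By a \emph{flip} we mean here a pair of small projective birational morphisms $X\to Y\leftarrow X'$ of normal quasiprojective varieties, with $-\mathrm K_X$ and $\mathrm K_{X'}$ ample over $Y$.

\begin{alphatheorem}\label{thm:curves}
Let $X\to Y\leftarrow X'$ be a flip with $X$ smooth and $\mathrm K_{X'}$ Cartier. Assume that the fibres of $X'\to Y$ have dimension at most one, and that the scheme $X\times_YX'$ has rational singularities. Let $\tau,\tau'$ be its projections. Then $\tau_*\tau'^*\colon\Perf(X')\to\Db(X)$ is fully faithful.
\end{alphatheorem}

The curves are not assumed to be irreducible or reduced, and the fibres of $X\to Y$ may have any dimension. This is an analogue for flips of the results on flops in \cite{Bridgeland,Chen,VdB}. The proof transports Van den Bergh's tilting bundle to $X$ and shows that it becomes nef there.

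We do not prove the conjecture for all flips of smooth varieties. The new cases of Theorem~\ref{thm:main} have $X$ or $X'$ singular, Theorem~\ref{thm:normal} does not identify the remaining component, and we could not remove the hypothesis on the fibre product from Theorem~\ref{thm:curves}. For flips and flops resolved by two smooth blowups, see \cite{LX,RZ}.

\paragraph{Conventions}
We work over an algebraically closed field of characteristic zero. Functors between derived categories are derived, and we omit $\mathbf L$ and $\mathbf R$. In $\langle\cT_1,\cT_2\rangle$ there are no morphisms from $\cT_2$ to $\cT_1$. The bundle $\PP(\cV)$ parametrises lines in $\cV$.

\section{Fully faithfulness for negative normal bundles}\label{sec:normal}
In this section we prove Theorem~\ref{thm:normal}. Put $\cE\coloneqq\mathrm N_{Z/X}^\vee$, let $c$ be its rank, and let $e\coloneqq\dim Z-\dim F\geq1$. We need a relative form of the vanishing theorem of Le Potier and Sommese \cite[\S7.3]{Laz}, and recall the usual argument.

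\begin{lemma}\label{lem:lepotier}
If $0\leq s\leq c$, $t\geq0$ and $(s,t)\neq(0,0)$, then $\mathrm R^p\pi_*(\omega_Z\otimes\bigwedge^s\cE\otimes\cO_Z(t))=0$ for $p>c-s$.
\end{lemma}

\begin{proof}
By Serre's theorems it is enough to prove the vanishing of $\HH^p$ on $Z$ after twisting by $\pi^*H$, for $H$ sufficiently ample. For $s=0$ this is Kodaira vanishing.

For $s\geq1$ let $g\colon P=\PP(\cE^\vee)\to Z$ and $z=\dim Z$. The bundle $\Omega_P^{z+s-1}$ is filtered by the $g^*\Omega_Z^{z+s-1-u}\otimes\Omega^u_{P/Z}$ with $u\geq s-1$. Bott's formula gives $g_*\Omega^{s-1}_{P/Z}(s)=\bigwedge^s\cE$, and $g_*\Omega^u_{P/Z}(s)=0$ for $u\geq s$. Hence $g_*\Omega_P^{z+s-1}(s)=\omega_Z\otimes\bigwedge^s\cE$. The line bundle $\cO_P(s)\otimes g^*(\cO_Z(t)\otimes\pi^*H)$ is ample and $\dim P=z+c-1$, so Akizuki--Nakano vanishing concludes the proof.
\end{proof}

Adjunction lets us apply this bound both to a complex and to its dual.

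\begin{proposition}\label{prop:vanishing}
We have $\pi_*\cO_Z=\cO_F$. If $0\leq q\leq c$, $0\leq t<d$ and $(q,t)\neq(0,0)$, then
\[
  G_{q,t}\coloneqq\pi_*\bigl(\textstyle\bigwedge^q\cE^\vee\otimes\cO_Z(-t)\bigr)=0.
\]
\end{proposition}

\begin{proof}
We ignore line bundles pulled back from $F$. By \eqref{eq:index} and the adjunction formula,
\[
  \textstyle\bigwedge^q\cE^\vee\otimes\cO_Z(-t)\cong\omega_Z\otimes\bigwedge^{c-q}\cE\otimes\cO_Z(d-t).
\]
By Lemma~\ref{lem:lepotier}, the complex $G_{q,t}$ lies in degrees $\leq q$. This also holds for $(q,t)=(0,0)$, which gives $\pi_*\cO_Z=\cO_F$ because the fibres are connected.

Let $(q,t)\neq(0,0)$. By Grothendieck duality $G_{q,t}^\vee\cong\pi_*(\omega_Z\otimes\bigwedge^q\cE\otimes\cO_Z(t))[e]$, which lies in degrees $\leq c-q-e$ by the same lemma. So $G_{q,t}$ has Tor-amplitude in $[q+e-c,q]$, and it vanishes if $c<e$.

A general fibre $P$ of $\pi$ is smooth, and $\omega_P^\vee\cong\det\cE|_P\otimes\cO_P(d)$ is ample. By \cite{Mori} it contains a rational curve of anticanonical degree at most $e+1$. As $\cE|_P$ is ample, this degree is at least $c+d$. The only remaining case is therefore $c=e$, $d=1$, $t=0$.

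In that case $\cE|_P\oplus\cO_P(1)$ is ample of rank $e+1$, with determinant $\omega_P^\vee$. By \cite{Peternell,YZ} this forces $P\cong\PP^e$ and $\cE|_P\cong\cO(1)^{\oplus e}$. Hence $\bigwedge^q\cE^\vee|_P$ is acyclic for $1\leq q\leq c$, and $G_{q,0}$ is generically zero. Its Tor-amplitude is $[q,q]$, so it is a shifted vector bundle, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The Fourier--Mukai kernel of $i^*i_*$ has cohomology sheaves $\Delta_*\bigwedge^q\cE$ in degree $-q$. So the cone of the counit $i^*i_*K\to K$ is an iterated extension of shifts of $K\otimes\bigwedge^q\cE$ with $1\leq q\leq c$. For $A,B\in\Db(F)$ and $0\leq t<d$ we have
\[
  \RHom_Z\bigl(\pi^*A(m)\otimes\textstyle\bigwedge^q\cE,\pi^*B(m-t)\bigr)=\RHom_F(A,B\otimes G_{q,t}),
\]
which vanishes for $q\geq1$ by Proposition~\ref{prop:vanishing}. Therefore the natural map
\[
  \RHom_F(A,B\otimes\pi_*\cO_Z(-t))\to\RHom_X(\Phi_mA,\Phi_{m-t}B)
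\]
is an isomorphism. Its source is $\RHom_F(A,B)$ for $t=0$, and zero for $0<t<d$. The images are admissible because $\Phi_m$ has both adjoints.
\end{proof}

\section{A semiorthogonal decomposition for conical flips}\label{sec:main}
In this section we prove Theorem~\ref{thm:main}. As in \cite{BFR}, and in the chess game of \cite{Thomas} that inspired it, we arrange subcategories of $\Db(E)$ on a grid. Instead of decomposing all of $\Db(\tilde X)$, we work in the category $\cD(\cC)$ attached to a triangular part $\cC$ of the grid. This makes a separate proof of generation unnecessary. There are three steps.
\begin{enumerate}
  \item Lemma~\ref{lem:move} describes how $\cD(\cC)$ changes when a row or a column is removed.
  \item Proposition~\ref{prop:triangle} decomposes $\cD(\cC)$ by rows and by columns, for three choices of $\cC$.
  \item Comparing the two decompositions for each choice gives the theorem.
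\end{enumerate}

Write $\cL\coloneqq\cO(1,1)$. As $E$ has the expected dimension, $\pi$ and $\pi'$ are Tor-independent. Hence
\[
  \RHom_E(p^*A\otimes p'^*B,\,p^*A'\otimes p'^*B')=\mathbf R\Gamma\bigl(F,\pi_*\sHom(A,A')\otimes\pi'_*\sHom(B,B')\bigr).
\]
The objects $p^*A\otimes p'^*B$ generate $\Db(E)$ as a thick subcategory, since they include all powers of an ample line bundle. It follows that an $F$-linear semiorthogonal decomposition of either factor of $\cA\boxtimes\cB$ induces one of $\cA\boxtimes\cB$; see \cite[\S5]{Kuz11}. In particular the categories $\cA_a(a)\boxtimes\cB_b(-b)$ generate $\Db(E)$, and
\begin{equation}\label{eq:grid}
  \RHom\bigl(\cA_a(a)\boxtimes\cB_b(-b),\,\cA_{a'}(a')\boxtimes\cB_{b'}(-b')\bigr)=0\quad\text{if $a>a'$ or $b<b'$.}
\end{equation}
All the exterior products that occur below are admissible, because $E$ is smooth and projective.

We will use a standard property of Lefschetz decompositions: for $n\geq0$,
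\begin{equation}\label{eq:twists}
  \cA_0(n)\subset\langle\cA_0,\dots,\cA_n(n)\rangle,\qquad
  \cB_0(-n)\subset\langle\cB_n(-n),\dots,\cB_0\rangle.
\end{equation}
Indeed, for $m>n$ we have $\RHom(\cA_m(m),\cA_0(n))=\RHom(\cA_m(m-n),\cA_0)=0$, because $\cA_m\subset\cA_{m-n}$. The second inclusion is proved in the same way.

\subsection{Two lemmas}
The first lemma isolates the inductive step of \cite[\S4]{Kuz08}. It matters for us that $\cC$ need not be all of $\Db(E)$.

\begin{lemma}\label{lem:move}
Let $\cC\subset\Db(E)$ be a triangulated subcategory.
\begin{enumerate}[label=(\roman*)]
  \item If $\cC=\langle\cK,\cC'\rangle$ and $\cK\otimes\cL\subset\cC'$, then $j_*$ is fully faithful on $\cK$, and $\cD(\cC)=\langle j_*\cK,\cD(\cC')\rangle$.
  \item If $\cC=\langle\cC',\cK\rangle$ and $\cK\otimes\cL^{-1}\subset\cC'$, then $j_*$ is fully faithful on $\cK\otimes\cL^{-1}$, and $\cD(\cC)=\langle\cD(\cC'),j_*(\cK\otimes\cL^{-1})\rangle$.
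\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $K\in\cK$ the counit fits in a triangle
\begin{equation}\label{eq:counit}
  K\otimes\cL[1]\to j^*j_*K\to K,
\end{equation}
whose first term is in $\cC'$. Hence $j_*K\in\cD(\cC)$. For $K_1\in\cK$ we get $\RHom(j_*K,j_*K_1)=\RHom(j^*j_*K,K_1)=\RHom(K,K_1)$, so $j_*$ is fully faithful on $\cK$. For $G\in\cD(\cC')$ we have $\RHom(G,j_*K)=\RHom(j^*G,K)=0$, which is the semiorthogonality.

Let $G\in\cD(\cC)$, and choose a triangle $C'\to j^*G\to K$ with $C'\in\cC'$ and $K\in\cK$. Complete the adjoint morphism to a triangle $G'\to G\to j_*K$. The morphism $j^*G\to K$ factors as $j^*G\to j^*j_*K\to K$. The octahedral axiom and \eqref{eq:counit} then give a triangle $j^*G'\to C'\to K\otimes\cL[1]$. Therefore $G'\in\cD(\cC')$.

(ii) Apply (i) to $\cC^\vee=\langle\cK^\vee,\cC'^\vee\rangle$ and dualise, using $(j_*K^\vee)^\vee\cong j_*(K\otimes\cL^{-1})[-1]$.
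\end{proof}

Applying the lemma repeatedly, starting from $\cC=\Db(E)$, gives
\begin{align}
  \Db(\tilde X)&=\bigl\langle j_*(\Db(Z)\boxtimes\cB_\ell(-\ell)),\dots,j_*(\Db(Z)\boxtimes\cB_1(-1)),\Dt(X)\bigr\rangle,\label{eq:res1}\\
  \Db(\tilde X)&=\bigl\langle\Dt(X'),j_*(\cA_1\boxtimes\Db(Z')),\dots,j_*(\cA_k(k-1)\boxtimes\Db(Z'))\bigr\rangle.\label{eq:res2}
\end{align}
So $\Dt(X)$ and $\Dt(X')$ are admissible. Moreover $\rho$ annihilates the other components of \eqref{eq:res1}, and $\lambda$ annihilates the other components of \eqref{eq:res2}.

The second lemma is formal. The same observation is used in \cite[Appendix A]{BFR}.

\begin{lemma}\label{lem:delete}
Let $\cT=\langle\cT_1,\dots,\cT_n\rangle$, and let $S\subset\{1,\dots,n\}$ be such that $\cT_s$ is admissible for $s\in S$. Let $\cK$ be generated by these $\cT_s$. Then the projection $\cT\to{}^\perp\cK$ with kernel $\cK$ is fully faithful on each $\cT_r$ with $r\notin S$. The images, in their original order, form a semiorthogonal decomposition of ${}^\perp\cK$. The same holds for $\cT\to\cK^\perp$.
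\end{lemma}

\begin{proof}
Whenever a component not indexed by $S$ stands immediately to the left of some $\cT_s$ with $s\in S$, mutate it to the right through $\cT_s$. This process ends with $\cT=\langle\cK,\{\cT_r'\}_{r\notin S}\rangle$ and equivalences $\cT_r\to\cT'_r$. Each mutation changes an object only by a cone in $\cK$. So these equivalences are the restrictions of the projection to ${}^\perp\cK$. For $\cK^\perp$ use left mutations.
\end{proof}

If $j_*$ is fully faithful on an admissible subcategory of $\Db(E)$, then the image is admissible in $\Db(\tilde X)$, since $j_*$ has both adjoints. It is then admissible in every full triangulated subcategory containing it. This verifies the hypothesis of Lemma~\ref{lem:delete} each time we use it.

\subsection{Three triangles}
For $a,b\geq0$ set
\begin{align*}
  \cC^0(a,b)&\coloneqq\cA_{a+b}(a)\boxtimes\cB_{a+b}(-b),\\
  \cC^+(a,b)&\coloneqq\cA_{a+b}(a)\boxtimes\cB_{b}(-b),\\
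  \cC^-(a,b)&\coloneqq\cA_{a}(a)\boxtimes\cB_{a+b}(-b).
\end{align*}
Fix $\epsilon\in\{0,+,-\}$. As $\cC^\epsilon(a,b)\subset\cA_a(a)\boxtimes\cB_b(-b)$, the vanishing \eqref{eq:grid} allows us to form
\[
  \Row^\epsilon_b\coloneqq\langle\cC^\epsilon(0,b),\dots,\cC^\epsilon(k,b)\rangle,\qquad
  \Col^\epsilon_a\coloneqq\langle\cC^\epsilon(a,\ell),\dots,\cC^\epsilon(a,0)\rangle,
\]
and
\[
  \cC^\epsilon\coloneqq\langle\Row^\epsilon_\ell,\dots,\Row^\epsilon_0\rangle=\langle\Col^\epsilon_0,\dots,\Col^\epsilon_k\rangle.
\]
Directly from the definitions we have the following table.
\[
  \begin{array}{c|ccc}
    \epsilon & 0 & + & - \\ \hline
    \cD(\Row_0^\epsilon) & \cW & \Dt(X) & \cW \\
    \cD(\Col_0^\epsilon) & \cW' & \cW' & \Dt(X')
  \end{array}
\]

\begin{proposition}\label{prop:triangle}
There are semiorthogonal decompositions
\begin{align}
  \cD(\cC^\epsilon)&=\bigl\langle\{j_*\cC^\epsilon(a,b+1)\}_{a,b\geq0},\ \cD(\Row^\epsilon_0)\bigr\rangle,\label{eq:rows}\\
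  \cD(\cC^\epsilon)&=\bigl\langle\cD(\Col^\epsilon_0),\ \{j_*(\cC^\epsilon(a+1,b)\otimes\cL^{-1})\}_{a,b\geq0}\bigr\rangle,\label{eq:cols}
\end{align}
and $j_*$ is fully faithful on each category to which it is applied. In \eqref{eq:rows} the order is by decreasing $b$ and then increasing $a$. In \eqref{eq:cols} it is by increasing $a$ and then decreasing $b$.
\end{proposition}

\begin{proof}
We remove the rows one at a time with Lemma~\ref{lem:move}(i), and the columns with Lemma~\ref{lem:move}(ii). For this it suffices to show
\[
  \Row^\epsilon_{b+1}\otimes\cL\subset\Row^\epsilon_b,\qquad\Col^\epsilon_{a+1}\otimes\cL^{-1}\subset\Col^\epsilon_a\qquad(a,b\geq0).
\]
For $\epsilon\in\{0,+\}$ the first inclusion holds because $\cC^\epsilon(a,b+1)\otimes\cL\subset\cC^\epsilon(a+1,b)$. For $\epsilon=-$ we have
\[
  \cC^-(a,b+1)\otimes\cL=\cA_a(a+1)\boxtimes\cB_{a+b+1}(-b).
\]
By \eqref{eq:twists} this lies in the category generated by the $\cA_{a'}(a')\boxtimes\cB_{a+b+1}(-b)$ with $0\leq a'\leq a+1$. Each of these lies in $\cC^-(a',b)$, since $a'+b\leq a+b+1$.

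For $\epsilon\in\{0,-\}$ the second inclusion holds because $\cC^\epsilon(a+1,b)\otimes\cL^{-1}\subset\cC^\epsilon(a,b+1)$. For $\epsilon=+$ we have
\[
  \cC^+(a+1,b)\otimes\cL^{-1}=\cA_{a+b+1}(a)\boxtimes\cB_b(-b-1).
\]
By \eqref{eq:twists} this lies in the category generated by the $\cA_{a+b+1}(a)\boxtimes\cB_{b'}(-b')$ with $0\leq b'\leq b+1$. Each of these lies in $\cC^+(a,b')$.
\end{proof}

\subsection{Comparing rows and columns}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $\epsilon=0$. Then $\cC^0(a+1,b)\otimes\cL^{-1}=\cC^0(a,b+1)$, so \eqref{eq:rows} and \eqref{eq:cols} read
\[
  \cD(\cC^0)=\langle\cK^0,\cW\rangle=\langle\cW',\cK^0\rangle
\]
with the same category $\cK^0$. Mutation through $\cK^0$ gives mutually inverse equivalences between $\cW'$ and $\cW$. Now
\[
  \cC^0(a,b+1)\subset\cA_{a+1}(a)\boxtimes\cB_{b+1}(-b-1),
\]
so both $\rho$ and $\lambda$ annihilate $\cK^0$, by \eqref{eq:res1} and \eqref{eq:res2}. As $\rho$ is the identity on $\cW$ and $\lambda$ is the identity on $\cW'$, the two mutations are $\rho|_{\cW'}$ and $\lambda|_{\cW}$. This proves (i).

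Next take $\epsilon=+$. The decomposition $\cB_b=\langle\cB_{b+1},\mathfrak b_b\rangle$ gives
\[
  \cC^+(a+1,b)\otimes\cL^{-1}=\langle\cC^+(a,b+1),\cP_{a,b}\rangle.
\]
So \eqref{eq:cols} refines to a decomposition with components $\cW'$, $j_*\cC^+(a,b+1)$ and $j_*\cP_{a,b}$. Let $\cK^+$ be generated by the $j_*\cC^+(a,b+1)$. By \eqref{eq:rows} we have $\cD(\cC^+)=\langle\cK^+,\Dt(X)\rangle$, and the projection to $\Dt(X)$ is $\rho$. Lemma~\ref{lem:delete} shows that $\rho j_*$ is fully faithful on each $\cP_{a,b}$, and that
\[
  \Dt(X)=\bigl\langle\rho\cW',\{\rho j_*\cP_{a,b}\}\bigr\rangle.
\]
By (i) the first component is $\cW$.

Finally take $\epsilon=-$. The decomposition $\cA_a=\langle\mathfrak a_a,\cA_{a+1}\rangle$ gives
\[
  \cC^-(a,b+1)=\langle\cQ_{a,b},\cC^-(a+1,b)\otimes\cL^{-1}\rangle,
\]
which refines \eqref{eq:rows}. Let $\cK^-$ be generated by the $j_*(\cC^-(a+1,b)\otimes\cL^{-1})$. By \eqref{eq:cols} we have $\cD(\cC^-)=\langle\Dt(X'),\cK^-\rangle$, and the projection to $\Dt(X')$ is $\lambda$. Lemma~\ref{lem:delete} shows that $\lambda j_*$ is fully faithful on each $\cQ_{a,b}$, and that
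\[
  \Dt(X')=\bigl\langle\{\lambda j_*\cQ_{a,b}\},\lambda\cW\bigr\rangle.
\]
By (i) the last component is $\cW'$. This proves (ii).

If $\cA_0=\cA_\ell$, then $\mathfrak a_a=0$ for $a<\ell$. For $a\geq\ell$ we have $\cB_{a+b+1}=0$. So all $\cQ_{a,b}$ vanish, which proves (iii).
\end{proof}

\section{Application: flips with smooth source}\label{sec:application}
Suppose that $X$ is smooth, that $\mathrm N_{Z/X}\cong\cO_Z(-1)\otimes\pi^*\cV'$ with $\cV'$ of rank $\ell+1$, and that $\tau$ is the blowup of $Z$. Then $E=Z\times_FZ'$ with $Z'=\PP(\cV')$. We take $\cB_0=\dots=\cB_\ell=\pi'^*\Db(F)$.

Comparing \eqref{eq:res1} with the blowup formula \cite{Orlov} shows that $\Dt(X)=\tau^*\Db(X)$. We identify this category with $\Db(X)$, so that $\rho=\tau_*$. The only nonzero $\mathfrak b_b$ is $\mathfrak b_\ell$, and $\pi'_*\cO_{Z'}(-\ell-1)$ is a shifted line bundle. Hence $\tau_*j_*\cP_{a,\ell}=i_*(\cA_{a+\ell+1}(a))$. For \emph{every} $F$-linear Lefschetz decomposition of $\Db(Z)$, Theorem~\ref{thm:main} therefore gives
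\begin{equation}\label{eq:smooth}
  \Db(X)=\bigl\langle\cW,\ i_*\cA_{\ell+1},\ i_*(\cA_{\ell+2}(1)),\ \dots,\ i_*(\cA_k(k-\ell-1))\bigr\rangle.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Put $k\coloneqq d+\ell$. The conormal bundle is $\pi$-ample, so Proposition~\ref{prop:vanishing} gives $\pi_*\cO_Z=\cO_F$ and $\pi_*\cO_Z(-t)=0$ for $1\leq t\leq k$. Hence there is an $F$-linear decomposition
\[
  \Db(Z)=\langle\cR,\pi^*\Db(F),\pi^*\Db(F)(1),\dots,\pi^*\Db(F)(k)\rangle.
\]
We take $\cA_0=\langle\cR,\pi^*\Db(F)\rangle$ and $\cA_1=\dots=\cA_k=\pi^*\Db(F)$. Then \eqref{eq:smooth} becomes
\[
  \Db(X)=\langle\cW,\Phi_0\Db(F),\dots,\Phi_{d-1}\Db(F)\rangle.
\]
Mutating the last $d$ components to the far left twists them by $\omega_X$. By \eqref{eq:index} this gives the decomposition in the statement.

Up to a line bundle from $F$ we have $\omega_{\tilde X}|_E\cong\cO(-k,-\ell)$. So $-\mathrm K_{\tilde X}$ is $\tau'$-ample, and $\tau'_*\cO_{\tilde X}=\cO_{X'}$ by relative Kodaira vanishing. Thus $\tau'^*$ is fully faithful on $\Perf(X')$. For $G\in\Perf(X')$ we have
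\[
  j^*\tau'^*G=p'^*i'^*G\in\pi^*\Db(F)\boxtimes\Db(Z')\subset\langle\cA_n\boxtimes\cB_n(-n)\rangle_{0\leq n\leq\ell},
\]
because $\ell\leq k$. So $\tau'^*\Perf(X')$ lies in the admissible subcategory $\cW'$ of $\Db(\tilde X)$. This says that $(\cW',\tau'^*,\tau'_*)$ is a categorical resolution of $X'$ in the sense of \cite{Kuz08}. The equivalence $\tau_*\colon\cW'\to\cW$ of Theorem~\ref{thm:main}(i) gives the remaining assertions.
\end{proof}

In this proof $\mathfrak a_0=\cR$, and the only $\cQ_{a,b}$ that can be nonzero are $\cQ_{0,0},\dots,\cQ_{0,\ell-1}$. So the second decomposition of Theorem~\ref{thm:main} takes the form
\begin{equation}\label{eq:residual}
  \Dt(X')\simeq\langle\underbrace{\cR,\dots,\cR}_{\ell\text{ copies}},\cW\rangle.
\end{equation}

\paragraph{Standard flips}
If $\pi$ is a $\PP^k$-bundle then $\cR=0$, and $\cW'=\Dt(X')=\tau'^*\Db(X')$ by \eqref{eq:res2} and the blowup formula. Corollary~\ref{cor:fano} is then exactly Theorem~\ref{thm:BFR}.

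\paragraph{Grassmannians}
Let $F$ be a point and $Z=\operatorname{Gr}(2,5)$. It has a Lefschetz decomposition with $\cA_0=\dots=\cA_4=\langle\cO,\mathcal U^\vee\rangle$, where $\mathcal U$ is the tautological bundle \cite{Kuz08b}. For $\ell\leq3$ we have a flip, and $\Dt(X')$ embeds in $\Db(X)$. The complement is generated by the $2(4-\ell)$ exceptional objects $i_*\cO(a)$ and $i_*\mathcal U^\vee(a)$ with $0\leq a\leq3-\ell$. For $\ell=4$ we have a flop from a smooth variety to a singular one, and $\Db(X)\simeq\Dt(X')$.

\paragraph{Cubic fourfolds}
Let $F$ be a point, $Z$ a smooth cubic fourfold and $\ell=1$, so that $d=1$. One can take $X=\PP(\cO_Z\oplus\cO_Z(-1)^{\oplus2})$, in which case $X'$ is a family over $\PP^1$ of projective cones over $Z$. Here $\cR$ is the Kuznetsov component of $Z$, and
\[
  \Db(X)=\langle i_*\cO_Z(-1),\cW\rangle,\qquad\Dt(X')\simeq\langle\cR,\cW\rangle
\]
by Corollary~\ref{cor:fano} and \eqref{eq:residual}. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz09}, and $\dim\mathrm{HH}_2(\cR)=\mathrm h^{3,1}(Z)=1$. Hence
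\[
  \dim\mathrm{HH}_2(\Dt(X'))=\dim\mathrm{HH}_2(X)+1.
\]
So there is no fully faithful Fourier--Mukai functor $\Dt(X')\to\Db(X)$, although $X\dashrightarrow X'$ is a flip and $X$ is smooth. In particular Theorem~\ref{thm:main}(iii) fails without its hypothesis.

\section{Flips of relative dimension one}\label{sec:curves}
In this section we prove Theorem~\ref{thm:curves}. Write $f\colon X\to Y$ and $f'\colon X'\to Y$ for the contractions, and put $\Gamma\coloneqq X\times_YX'$ and $\Psi\coloneqq\tau_*\tau'^*$. Let $U\subset Y$ be the open set over which $f$ and $f'$ are both isomorphisms. Its complement has codimension at least two in $X$ and in $X'$.

The scheme $\Gamma$ is normal, and it is connected because the fibres of $\tau$ are. So it is a variety birational to $X$. As its singularities are rational, $\tau_*\cO_\Gamma=\cO_X$ and $\tau_*\omega_\Gamma=\omega_X$. Grothendieck duality gives
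\begin{equation}\label{eq:dual}
  \Psi(G)^\vee\cong\tau_*(\omega_\Gamma\otimes\tau'^*G^\vee)\otimes\omega_X^\vee\qquad\text{for }G\in\Perf(X').
\end{equation}
By relative Kodaira vanishing on $X$, the variety $Y$ has rational singularities. Since $X'$ is normal, the Leray spectral sequence for a resolution of $X'$ shows that $\mathrm R^1f'_*\cO_{X'}=0$.

We will show that $f'_*\sHom(G,G')\to f_*\sHom(\Psi G,\Psi G')$ is an isomorphism for all $G,G'\in\Perf(X')$. This is local on $Y$, so we take $Y=\operatorname{Spec}R$ and shrink it around a closed point when needed.

\subsection{A tilting bundle on the flipped side}
We recall a construction from \cite[\S3]{VdB}. Let $L\coloneqq\cO_{X'}(\mathrm K_{X'})$. For a projective morphism with fibres of dimension at most one and $f'_*\cO_{X'}=\cO_Y$, every line bundle of nonnegative degree on the contracted curves is relatively globally generated. This can be checked after completing $Y$, where it is proved in \cite[\S3.4]{VdB}.

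After shrinking $Y$, the ample bundle $L$ is therefore generated by two sections. Their nonvanishing loci cover $X'$ by two affine open sets. The exact sequence $0\to L^{-1}\to\cO^{\oplus2}\to L\to0$ shows that $\cO$ and $L^{-1}$ generate all powers of $L$. So they generate $\Perf(X')$ as a thick subcategory.

A choice of $m$ generators of the $R$-module $\HH^1(X',L^{-1})$ defines an extension
\begin{equation}\label{eq:vdb}
  0\to L^{-1}\to\cN'\to\cO_{X'}^{\oplus m}\to0
\end{equation}
with $\HH^1(X',\cN')=0$. The bundle $T'\coloneqq\cO\oplus\cN'$ generates $\Perf(X')$. Its dual is an iterated extension of copies of $\cO$ and $L$, and $L$ is a quotient of $\cO^{\oplus2}$. As $\HH^1$ is right exact and $\HH^1(X',T')=0$, we get
\begin{equation}\label{eq:tilting}
  \Ext^{>0}_{X'}(T',T')=0.
\end{equation}

\subsection{Positivity on the flipping side}

\begin{lemma}\label{lem:nef}
The object $\cN\coloneqq\Psi(\cN')$ is a vector bundle. It is nef over $Y$, and $\det\cN\cong\omega_X^\vee$.
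\end{lemma}

\begin{proof}
For a vector bundle $G$ on $X'$, the module $\HH^1(X',G)$ is the cokernel of a two-term \v Cech complex. So it commutes with arbitrary base change. Since $\Gamma$ is the fibre product, this says
\begin{equation}\label{eq:basechange}
  \mathrm R^1\tau_*\tau'^*G\cong\HH^1(X',G)\otimes_R\cO_X,
\end{equation}
with the underived tensor product. Higher direct images of degree at least two vanish. Taking $G=\cN'$ shows that $\cN$ is a sheaf.

The functor $\mathrm R^1\tau_*$ is right exact and vanishes on $\omega_\Gamma$. So it vanishes on $\omega_\Gamma\otimes\tau'^*L$, and hence on $\omega_\Gamma\otimes\tau'^*\cN'^\vee$. By \eqref{eq:dual} the derived dual of $\cN$ is also a sheaf. As $X$ is smooth, $\cN$ is locally free. Its determinant agrees with $\omega_X^\vee$ on $U$, and therefore everywhere.

Applying $\Psi$ to \eqref{eq:vdb} and using \eqref{eq:basechange}, we get an exact sequence
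\[
  0\to\cL_0\to\cN\to\cO_X^{\oplus m}\xrightarrow{\ \delta\ }\HH^1(X',L^{-1})\otimes_R\cO_X\to0.
\]
The sheaf $\cL_0$ is the kernel of a map of vector bundles, so it is reflexive. It agrees with $\omega_X^\vee$ on $U$, so $\cL_0\cong\omega_X^\vee$. The map $\delta$ is the base change of the surjection $R^{\oplus m}\to\HH^1(X',L^{-1})$. By right exactness of the tensor product, $\ker\delta$ is generated by the kernel of that surjection. In particular $\ker\delta$ is globally generated.

Let $\nu\colon C\to X$ be a map from a smooth projective curve to a fibre of $f$, and let $Q$ be a line bundle quotient of $\nu^*\cN$. If $\nu^*\cL_0\to Q$ is nonzero, then $\deg Q\geq0$ because $\omega_X^\vee$ is $f$-ample. Otherwise $Q$ is a quotient of the ordinary pullback of $\ker\delta$, and again $\deg Q\geq0$. So $\cN$ is nef over $Y$.
\end{proof}

Griffiths' vanishing theorem \cite[\S7.3]{Laz} requires a twist by $\det\cN$. By Lemma~\ref{lem:nef} the factor $\omega_X^\vee$ in \eqref{eq:dual} provides exactly this twist.

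\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Put $T\coloneqq\Psi(T')=\cO_X\oplus\cN$. We claim that $\Ext^{>0}_X(T,T)=0$. Let $\tilde X\to\Gamma$ be a resolution, and denote pullbacks to $\tilde X$ by the same letters. The derived pushforward of $\omega_{\tilde X}$ is $\omega_\Gamma$, so \eqref{eq:dual} and Lemma~\ref{lem:nef} give
\[
  \Ext^p_X(T,T)=\HH^p(\tilde X,\omega_{\tilde X}\otimes T'^\vee\otimes\det\cN\otimes T).
\]
By \eqref{eq:vdb} it suffices to show that
\[
  \HH^p(\tilde X,\omega_{\tilde X}\otimes L^t\otimes\det\cN\otimes\Sym^s\cN)=0\qquad\text{for $p>0$ and $s,t\in\{0,1\}$.}
\]
Let $r$ be the rank of $\cN$ and $P\coloneqq\PP_{\tilde X}(\cN^\vee)$. The group above equals $\HH^p(P,\omega_P\otimes\cO_P(r+s)\otimes L^t)$. The line bundle $\cO_P(r+s)\otimes L^t$ is nef over $Y$ by Lemma~\ref{lem:nef}. It is big over $Y$, being ample on the generic fibre $\PP^{r-1}$ of $P\to Y$. As $Y$ is affine, relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM} proves the claim.

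The bundles $T$ and $T'$ live on normal varieties, and $\Psi$ is the identity over $U$. So $\Hom(T',T')\to\Hom(T,T)$ is an isomorphism, both sides being the endomorphisms of $T|_U$. Together with the claim and \eqref{eq:tilting}, this shows that $\Psi$ induces an isomorphism $\RHom(T',T')\to\RHom(T,T)$. Since $T'$ generates $\Perf(X')$, the theorem follows.
\end{proof}

\begin{remark}
If $X'$ is smooth, then $\Psi$ has the right adjoint $\tau'_*\tau^!$, and we obtain $\Db(X)=\langle\ker(\tau'_*\tau^!),\Psi\Db(X')\rangle$. Locally over $Y$, the first component consists of the objects $G$ with $f_*G=f_*(\cN^\vee\otimes G)=0$.
\end{remark}

\begin{remark}
The hypothesis on $\Gamma$ does not force a flip of smooth varieties to be standard, as a toric example already shows. Let $s\geq2$. Take the quiver with vertices $0,1,2$ and the following arrows: one arrow $0\to n$ and $s$ arrows $n\to0$ for $n=1,2$, and arrows $x\colon1\to2$ and $y\colon2\to1$. Consider representations of dimension $(1,1,1)$, with affine quotient $Y$. Let $X'$ and $X$ be the moduli spaces of those that are generated, respectively cogenerated, at the vertex $0$. This is a flip of smooth varieties, and the central fibre of $X'\to Y$ is a union of two lines.

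For a point of $\Gamma$ with values in any scheme, the paths from $0$ to $0$ act in the same way on both representations. This is equivalent to the existence of a homomorphism $(1,\varphi_1,\varphi_2)$ from the generated one to the cogenerated one, which is then unique. The remaining condition is $xy=x'y'$. So $\Gamma$ is smooth-locally defined by the $2\times2$ minors of
\[
  \begin{pmatrix}\varphi_1&x'&y\\ \varphi_2&x&y'\end{pmatrix},
\]
and it has rational singularities.
\end{remark}

\end{document}
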